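\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\ART}{\mathsf{ART}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Free sets and Ramsey's theorem over arithmetical comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
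Friedman's free set and thin set theorems follow from Ramsey's theorem for all exponents and are unprovable in $\ACA$. Wang showed that they do not imply Ramsey's theorem over $\RCA$. We show that they do not imply it over $\ACA$ either. In fact, together with the rainbow Ramsey theorem, they are $\Pi^1_1$-conservative over $\ACA$. We also locate a threshold for Ramsey's theorem with $d(n)$ colors allowed in exponent $n$. For provable growth rates, it is $\Pi^1_1$-conservative over $\ACA$ when $\log d(n)/(n\log n)\to\infty$, and it implies the well-foundedness of $\varepsilon_0$ over $\ACA$ when this ratio tends to $0$. The main tool is a finite partition theorem whose ordinal bound does not depend on the exponent.
\end{abstract}

This paper compares Ramsey's theorem with its weakenings in the presence of arithmetical comprehension. Let $f:[\N]^n\to\N$. A set $H$ is \emph{free} for $f$ if $f(s)\notin H\setminus s$ for all $s\in[H]^n$. It is \emph{thin} if $f$ omits some number on $[H]^n$, and a \emph{rainbow} if $f$ is injective on $[H]^n$. Each of the following principles quantifies over all exponents $n\geq1$, including nonstandard ones.
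\begin{itemize}
\item $\FS$: every $f$ has an infinite free set.
\item $\TS$: every $f$ has an infinite thin set.
\item $\RRT$: for all $\ell$, every $f$ which takes each value at most $\ell$ times has an infinite rainbow.
\item $\ART_d$: every $f$ with bounded range takes at most $d(n)$ values on $[H]^n$ for some infinite $H$.
\end{itemize}
Here $d$ is a primitive recursive function, provably positive. Ramsey's theorem $\RT$ is $\ART_1$. Call $d$ \emph{fast} if for each standard $k$ there is a standard $n_k$ such that $\PA$ proves $\forall n\geq n_k.\,d(n)\geq n^{kn}$. Call $d$ \emph{slow} if $\PA$ proves $\forall p\geq1\,\exists r\geq1.\,d(pr)<r!$. For example, $n^{n^2}$ is fast, and $d$ is slow whenever $\PA$ proves $\log d(n)=o(n\log n)$. Our result is the following.

\begin{theorem}\label{thm:main}
Let $d$ be fast, and let $T_d$ be $\ACA+\FS+\TS+\RRT+\ART_d$. Then:
\begin{enumerate}
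\item $T_d$ is $\Pi^1_1$-conservative over $\ACA$, so its first-order part is $\PA$;
\item $T_d$ does not prove $\RT$, and neither does any consistent extension of $T_d$ by $\Sigma^1_1$ sentences; and
\item if $d'$ is slow, then $\ACA+\ART_{d'}$ proves that $\varepsilon_0$ is well-founded, and hence that $\PA$ is consistent.
\end{enumerate}
\end{theorem}

Friedman \cite{fom} introduced $\FS$ and $\TS$ into reverse mathematics. He showed that they follow from $\RT$ and are unprovable in $\ACA$. The problem of whether they reverse to $\RT$ goes back to this work; see Friedman and Simpson \cite{fs} and Cholak, Giusto, Hirst and Jockusch \cite{cghj}. Wang \cite{wang} solved it over $\RCA$ by proving that $\FS$ and $\TS$ admit cone avoidance, so that they do not imply $\ACA$. He did the same for the achromatic Ramsey theorem $\ART_d$, with $d$ given by the Schr\"oder numbers. Cholak and Patey \cite{cp} lowered these to the Catalan numbers.

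These separations use $\omega$-models. They leave the problem over $\ACA$ open, since every $\omega$-model of $\ACA$ satisfies $\RT$. By Theorem \ref{thm:main}, both $\ACA+\TS$ and $\ACA+\FS$ lie strictly between $\ACA$ and $\ACA+\RT$. They do not even prove the Paris--Harrington principle. The Schr\"oder and Catalan numbers are slow, so Wang's achromatic theorem behaves differently, although it has the same cone avoidance property.

We mention some related work. Miyata and Yokoyama \cite{my} derive $\mathsf{B}\Sigma^0_3$ from the achromatic theorem for pairs. Free and thin sets for colorings of barriers are much stronger than those considered here \cite{cglp,cg}. On the finite side, Ketonen and Solovay \cite{ks} measured the size of finite sets by ordinals. To find an $\alpha$-large homogeneous set, one needs in general a tower of exponentials over $\alpha$ whose height grows with the exponent \cite{bk,mmv}. Better bounds for pairs lead to conservation theorems \cite{py,ky}, by the method of cuts of Kirby and Paris \cite{kp}. We use the same method. Our new ingredient is that, for free sets, a fixed number of exponentials suffices for all exponents at once.

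Section \ref{sec:prelim} fixes the notation and a notion of largeness. Section \ref{sec:finite} contains the finite partition theorem. In Section \ref{sec:cuts} we use it to build cuts, and obtain items (1) and (2) of Theorem \ref{thm:main}. Item (3) is proved in Section \ref{sec:few}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Second-Order Arithmetic}
We follow \cite{simpson} for subsystems of second-order arithmetic. The system $\ACA'$ extends $\ACA$ by the statement that the $n$th Turing jump of $X$ exists for all $n$ and $X$. We use the following known facts.
\begin{itemize}
\item For each standard $n$, $\ACA$ proves Ramsey's theorem for exponent $n$ and any finite number of colors \cite[Section III.7]{simpson}.
\item $\RT$ is equivalent to $\ACA'$ over $\RCA$; see \cite{hirschfeldt}.
\item $\ACA'$ proves that every $\Pi^1_2$ sentence provable in $\ACA$ is true; see Pacheco and Yokoyama \cite{pacheco}.
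\item (Gentzen) $\ACA$ proves the well-foundedness of each standard ordinal below $\varepsilon_0$. It also proves that the well-foundedness of $\varepsilon_0$ implies $\mathrm{Con}(\PA)$.
\end{itemize}

It is convenient to treat $\FS$, $\TS$ and $\RRT$ together. An \emph{$\ell$-mapping} on $[X]^n$ assigns to each $s\in[X]^n$ a set $f(s)$ of at most $\ell$ numbers. A set $H\subseteq X$ is \emph{free} for it if $f(s)\cap H\subseteq s$ for all $s\in[H]^n$. Let $\FS^*$ state that, for all $n,\ell\geq1$, every $\ell$-mapping on $[\N]^n$ has an infinite free set. The following reductions are essentially those of \cite{cghj,wang}.

\begin{proposition}\label{prop:reductions}
Over $\ACA$, $\FS^*$ implies $\FS$, $\TS$ and $\RRT$.
\end{proposition}
\begin{proof}
The case $\ell=1$ gives $\FS$. If $H$ is free for $f$, then $f$ omits $\min H$ on $[H\setminus\{\min H\}]^n$, which gives $\TS$. Suppose $f$ takes each value at most $\ell$ times. Then $s\mapsto\bigcup\{s'\mid f(s')=f(s)\}$ is an $n\ell$-mapping, and its free sets are rainbows for $f$.
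\end{proof}

\subsection{Ordinal Notations}
All ordinals are notations below $\varepsilon_0$. Put $\omega_0=1$ and $\omega_{k+1}=\omega^{\omega_k}$. Write
\[
\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_p},\qquad \alpha_1\geq\dots\geq\alpha_p.
\]
The $i$th \emph{block} of $\alpha$ is the interval
\[
B_i=[\omega^{\alpha_1}+\dots+\omega^{\alpha_{i-1}},\ \omega^{\alpha_1}+\dots+\omega^{\alpha_i}).
\]
The \emph{width} of $\alpha$ is $w(\alpha)=\max\{1,p,w(\alpha_1),\dots,w(\alpha_p)\}$. Collecting equal terms gives the Cantor normal form $\omega^{\gamma_1}c_1+\dots+\omega^{\gamma_r}c_r$. The \emph{norm} $\|\alpha\|$ is the maximum of all $c_i$ and $\|\gamma_i\|$, with $\|0\|=0$. Thus $\|\alpha\|\leq w(\alpha)$ and $\|\omega_k\|=w(\omega_k)=1$. For any $\alpha$ and $m$, only finitely many $\beta<\alpha$ have norm at most $m$.

For $\beta\neq\gamma$, let $\Delta(\beta,\gamma)$ be the largest exponent whose coefficients in $\beta$ and $\gamma$ differ. This is the first-difference function of the stepping-up method \cite{ehr}. If $\beta,\gamma\in B_i$, then $\Delta(\beta,\gamma)<\alpha_i$. Also,
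\begin{equation}\label{eq:max}
\Delta(\beta,\delta)=\max\{\Delta(\beta,\gamma),\Delta(\gamma,\delta)\}\quad\text{when }\beta<\gamma<\delta.
\end{equation}
Let $\Delta(A)$ be the set of values of $\Delta$ on pairs from $A$. By \eqref{eq:max}, $|\Delta(A)|<|A|$ for every nonempty finite $A$.

Let $\lambda=\rho+\omega^\delta$ be a limit ordinal whose last term is $\omega^\delta$. For $x\geq1$ put
\[
\lambda[x]=\begin{cases}\rho+\omega^\gamma x&\text{if }\delta=\gamma+1,\\ \rho+\omega^{\delta[x]}&\text{if $\delta$ is a limit.}\end{cases}
\]
Induction on the notation $\lambda$ gives
\begin{equation}\label{eq:fund}
\begin{gathered}
\|\lambda[x]\|\leq\max\{\|\lambda\|,x\},\qquad w(\lambda[x])\leq w(\lambda)+x,\\
\beta<\lambda\ \land\ \|\beta\|<x\ \to\ \beta<\lambda[x].
\end{gathered}
\end{equation}

\subsection{Rich Sets}
We use a variant of Ketonen--Solovay largeness based on norms, in the manner of \cite{bcw}.

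\begin{definition}
A \emph{chart} is a function $g$ from a finite set of ordinals to $\N$ such that:
\begin{enumerate}
\item if $\beta<\gamma$ are in $\dom g$, then $g(\beta)>g(\gamma)$; and
\item if $\gamma\in\dom g$, $\beta<\gamma$ and $\|\beta\|\leq g(\gamma)$, then $\beta\in\dom g$.
\end{enumerate}
A finite set $X$ of positive numbers is \emph{$k$-rich} if there is a chart $g$ with $\omega_k\in\dom g$ and $\ran g\subseteq X$.
\end{definition}

All statements about finite objects in this paper are proved in $\PA$, with $k$, the ordinals and the exponents as variables. Their proofs use induction on notations or along finite sets, but no transfinite induction. So they apply to nonstandard charts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $X$ is $(k+1)$-rich, then $X\setminus\{\min X\}$ is $k$-rich, and hence so is $X$.
\item Let $y_0<\dots<y_r$ and $\beta_0>\dots>\beta_r=0$, where $\beta_{s+1}$ is the largest ordinal below $\beta_s$ of norm at most $y_s$. Then $\beta_s\mapsto y_s$ is a chart.
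\item For each standard $k$, $\ACA$ proves that every infinite set has a $k$-rich subset.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), restrict the chart to the ordinals $\leq\omega_k$. For (2), let $\beta<\beta_s$ have norm at most $y_s$, and take the last $s'\geq s$ with $\beta<\beta_{s'}$. Then $s'<r$ and $\beta=\beta_{s'+1}$. For (3), enumerate the positive elements of the set as $y_0<y_1<\cdots$. Start with $\beta_0=\omega_k$ and define $\beta_s$ as in (2). The sequence reaches $0$ since $\omega_k+1$ is well-founded.
\end{proof}

\section{A partition theorem for charts}\label{sec:finite}
In this section we show that any coloring can be made to depend only on the pattern of iterated differences of ordinals. The patterns are given by the following recursion on $\alpha$.

\begin{definition}
Let $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_p}$ have blocks $B_1,\dots,B_p$, and let $A,A'\subseteq\alpha$ be finite. An increasing bijection $\pi:A\to A'$ is an \emph{$\alpha$-isomorphism} if, for each $i$, it maps $A\cap B_i$ onto $A'\cap B_i$ and
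\[
\Delta(\beta,\gamma)\mapsto\Delta(\pi\beta,\pi\gamma)\qquad(\beta\neq\gamma\text{ in }A\cap B_i)
\]
is a well-defined $\alpha_i$-isomorphism from $\Delta(A\cap B_i)$ to $\Delta(A'\cap B_i)$. We then write $A\sim_\alpha A'$. The classes of this equivalence relation are the \emph{$\alpha$-types}.
\end{definition}

By induction, every restriction of an $\alpha$-isomorphism is an $\alpha$-isomorphism. The blocks of $\gamma+1$ are those of $\gamma$ together with $\{\gamma\}$. So a $(\gamma+1)$-isomorphism preserves the property of being equal to $\gamma$, and its restriction to the ordinals below $\gamma$ is a $\gamma$-isomorphism.

\begin{lemma}\label{lem:count}
Let $n\geq1$ and $w\geq w(\alpha)$. The $n$-element subsets of $\alpha$ have at most $(wn)^{n^2}$ $\alpha$-types. If $\alpha=\omega_k$, they have at most $n^{kn}$ $\alpha$-types.
\end{lemma}
\begin{proof}
Let $A=\{\beta_1<\dots<\beta_n\}$. Record the block of each $\beta_s$. When $\beta_s$ and $\beta_{s+1}$ lie in the same block $B_i$, also record the position of $\Delta(\beta_s,\beta_{s+1})$ in the ordered set $\Delta(A\cap B_i)$. There are at most $(wn)^n$ records. The record determines the sizes $m_i=|\Delta(A\cap B_i)|$, whose sum is at most $n-1$.

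By \eqref{eq:max}, the record and the $\alpha_i$-types of the sets $\Delta(A\cap B_i)$ determine the $\alpha$-type of $A$. The first bound follows by induction on $n$, since $n+\sum m_i^2\leq n^2$. For the second, $\omega_0$ has at most one $n$-element subset, and $\omega_{k+1}$ has a single block, with exponent $\omega_k$. So each increase of $k$ multiplies the bound by at most $n^n$.
\end{proof}

Put $N(t)=(t+1)^{2t^2+1}$. If $w(\alpha)\leq t$, the subsets of $\alpha$ with at most $t$ elements have at most $N(t)$ $\alpha$-types. By the finite Ramsey theorem, fix an increasing primitive recursive function $F$, with $F(t)\geq2^t$, which has the following property:
\begin{quote}
if the subsets of size at most $t$ of an $F(t)$-element set are colored with $(t+1)^{N(t)}$ colors, then there is a $(t+1)$-element set on whose subsets the color depends only on the size.
\end{quote}
A set $X$ is \emph{sparse} if $\min X\geq2$ and $F(x^2)\leq y$ for all $x<y$ in $X$.

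\begin{theorem}\label{thm:partition}
Let $X$ be finite and sparse, let $g$ be a chart with $\ran g\subseteq X$, and let $\alpha\in\dom g$. Suppose $n,w(\alpha)\leq t$ and $F(t)\leq g(\alpha)$. Let $c$ color $[X]^{\leq n}$ with at most $t$ colors. Then there is a chart $h$ such that:
\begin{enumerate}
\item $\dom h\subseteq\alpha$, and $\dom h$ contains every $\beta<\alpha$ with $\|\beta\|\leq t$;
\item all values of $h$ are in $X$ and are at least $g(\alpha)$; and
\item $c(h[A])=c(h[A'])$ whenever $A,A'\in[\dom h]^{\leq n}$ and $A\sim_\alpha A'$.
\end{enumerate}
\end{theorem}
\noindent The same ordinal $\alpha$ occurs in the hypothesis and in the conclusion. The exponent affects only how large the number $g(\alpha)$ must be.

\subsection{Warm-up}
Consider $\alpha=\omega\cdot2$. The chart $h$ will consist of two groups of numbers, where the length of the second group exceeds the last number of the first. We reserve a long first group and postpone thinning it. We make the second group homogeneous, treating all numbers of the first group as parameters. A tuple from the second group now influences the color only through its size. So the number of colors relevant to the first group does not depend on the length of the second, and we can thin the first group by the finite Ramsey theorem.

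In general, types take the place of sizes. A successor step adds one parameter. A limit step passes from $\lambda$ to $\lambda[x]$, which creates $x$ copies of a term, possibly deep inside an exponent. Once the recursion has dealt with $\lambda[x]$, we select a homogeneous set of copies. We first describe this selection.

\subsection{Selecting Copies}
Let $\lambda=\rho+\omega^\delta$ be a limit with last term $\omega^\delta$. Let $u:\{0,\dots,m-1\}\to\{0,\dots,x-1\}$ be strictly increasing, where $m\geq1$. We define a map $e^\lambda_u:\lambda[m]\to\lambda[x]$, and a set $\supp_\lambda A\subseteq\N$ for each finite $A\subseteq\lambda$. The map is the identity below $\rho$. Write $A^+=A\cap[\rho,\lambda)$.
\begin{itemize}
\item Suppose $\delta=\gamma+1$. For $i<m$ and $\eta<\omega^\gamma$ put
\[
e^\lambda_u(\rho+\omega^\gamma i+\eta)=\rho+\omega^\gamma u(i)+\eta.
\]
Let $\supp_\lambda A$ be the set of $i$ such that $A$ meets $C_i=[\rho+\omega^\gamma i,\ \rho+\omega^\gamma(i+1))$.
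\item Suppose $\delta$ is a limit. For $\delta[m]>\gamma_1>\dots>\gamma_r$ put
\[
e^\lambda_u\Bigl(\rho+\sum_j\omega^{\gamma_j}c_j\Bigr)=\rho+\sum_j\omega^{e^\delta_u(\gamma_j)}c_j.
\]
Let $\supp_\lambda A=\supp_\delta\Delta(A^+)$.
\end{itemize}

\begin{lemma}\label{lem:select}
Write $e=e^\lambda_u$.
\begin{enumerate}
\item $e$ is strictly increasing, and $\|e(\beta)\|\leq\max\{\|\beta\|,x\}$.
\item If $A\subseteq\lambda[m]$, then $e[A]\sim_\lambda A$ and $\supp_\lambda e[A]\subseteq\ran u$.
\item If $A\sim_\lambda A'$, then $|\supp_\lambda A|=|\supp_\lambda A'|\leq|A|$.
\item If $A,A'\subseteq\lambda[x]$, $A\sim_\lambda A'$ and $\supp_\lambda A=\supp_\lambda A'$, then $A\sim_{\lambda[x]}A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the notation $\lambda$. Item (1) is immediate from the definition and the induction hypothesis. The ordinals $\lambda$ and $\lambda[x]$ have the same blocks below $\rho$, so for the other items we need only examine $A^+$.

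Suppose $\delta=\gamma+1$. Then $e$ preserves $\Delta$ on $A^+$ and maps $C_i$ into $C_{u(i)}$. This gives (2). Now let $\pi:A\to A'$ be a $\lambda$-isomorphism, and let $\pi^*$ be the induced $(\gamma+1)$-isomorphism on $\Delta(A^+)$. Two elements of $A^+$ lie in different intervals $C_i$ exactly when their $\Delta$-value is $\gamma$. So two elements of $A^+$ share an interval if and only if their images do, which gives (3).

If the supports are equal, then $\pi$ maps $A\cap C_i$ onto $A'\cap C_i$, because $\pi$ is increasing. The map induced on $\Delta(A\cap C_i)$ is a restriction of $\pi^*$ to ordinals below $\gamma$, so it is a $\gamma$-isomorphism. The intervals $C_i$ with $i<x$ are the remaining blocks of $\lambda[x]$, and (4) follows.

Suppose $\delta$ is a limit. For distinct $\beta,\beta'\in[\rho,\lambda[m])$ we have
\[
\Delta(e(\beta),e(\beta'))=e^\delta_u(\Delta(\beta,\beta')).
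\]
Also, $A\subseteq\lambda[y]$ implies $\Delta(A^+)\subseteq\delta[y]$ for any $y$, and the last block of $\lambda[x]$ has exponent $\delta[x]$. So (2), (3) and (4) follow from the same items for $\delta$, applied to the sets of differences.
\end{proof}

\subsection{The Induction}
\begin{proof}[Proof of Theorem \ref{thm:partition}]
We use induction on $\alpha$ along the finite set $\dom g$, for all $t$ and $c$ at once. Put $x=g(\alpha)$, so that $x\geq F(t)>t$. By sparseness, $F(x^2)\leq g(\beta)$ for every $\beta<\alpha$ in $\dom g$. So the induction hypothesis applies, with $x^2$ in place of $t$, to every such $\beta$ of width at most $x^2$. If $\alpha=0$, take the empty chart.

Suppose $\alpha=\beta+1$. Then $\|\beta\|\leq w(\beta)\leq t$, so $\beta\in\dom g$. Define
\[
c'(s)=\begin{cases}(c(s),c(s\cup\{x\}))&\text{if }|s|<n,\\ (c(s),c(s))&\text{if }|s|=n.\end{cases}
\]
This coloring has at most $x^2$ colors. Let $h'$ be given by the induction hypothesis for $\beta$ and $c'$. Extend it to $h$ by putting $h(\beta)=x$. The values of $h'$ exceed $x$, and its domain contains all ordinals below $\beta$ of norm at most $x$. So $h$ is a chart satisfying (1) and (2). If $A\sim_\alpha A'$, then $\beta$ belongs to both sets or to neither, and $A\setminus\{\beta\}\sim_\beta A'\setminus\{\beta\}$. Hence (3) follows from the choice of $c'$.

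Suppose $\alpha=\lambda$ is a limit. By \eqref{eq:fund}, $\lambda[x]$ has norm at most $x$ and width at most $t+x\leq x^2$. In particular, $\lambda[x]\in\dom g$. Let $h'$ be given by the induction hypothesis for $\lambda[x]$ and $c$.

For $S\subseteq\{0,\dots,x-1\}$, define a partial function $\chi_S$ from $\lambda$-types to colors. Put $\chi_S(\tau)=c(h'[A])$ if $A\in[\dom h']^{\leq n}$ has $\lambda$-type $\tau$ and $\supp_\lambda A=S$. Leave $\chi_S(\tau)$ undefined if there is no such $A$. By Lemma \ref{lem:select}(4), the value does not depend on the choice of $A$. There are at most $(t+1)^{N(t)}$ such partial functions. As $x\geq F(t)$, there is a strictly increasing
\[
u:\{0,\dots,t\}\to\{0,\dots,x-1\}
\]
such that $\chi_S$ depends only on $|S|$ for $S\in[\ran u]^{\leq t}$. Let $e=e^\lambda_u$, and put
\[
h(\beta)=h'(e(\beta))\quad\text{for those }\beta<\lambda[t+1]\text{ with }e(\beta)\in\dom h'.
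\]

We check that $h$ is a chart. It is decreasing because $e$ is increasing. Let $\gamma\in\dom h$, $\beta<\gamma$ and $\|\beta\|\leq h(\gamma)$. The values of $h'$ exceed $x$, so
\[
\|e(\beta)\|\leq\max\{\|\beta\|,x\}\leq h'(e(\gamma)).
\]
Since $e(\beta)<e(\gamma)$, we get $e(\beta)\in\dom h'$, and so $\beta\in\dom h$.

If $\beta<\lambda$ has norm at most $t$, then $\beta<\lambda[t+1]$ by \eqref{eq:fund}, and $\|e(\beta)\|\leq x$. This gives (1), and (2) is clear. For (3), let $A,A'\in[\dom h]^{\leq n}$ have the same $\lambda$-type $\tau$. By Lemma \ref{lem:select}, $e[A]$ and $e[A']$ also have type $\tau$. Their supports $S$ and $S'$ are subsets of $\ran u$ of the same size, which is at most $n$. Therefore
\[
c(h[A])=\chi_S(\tau)=\chi_{S'}(\tau)=c(h[A']).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:finite}
Let $X$ be finite and sparse, and let $n,\ell\geq1$.
\begin{enumerate}
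\item Suppose $X$ is $(k+1)$-rich, $n\leq t$ and $F(t)\leq\min X$. Then every $c:[X]^n\to t$ takes at most $n^{(k+1)n}$ values on $[Y]^n$ for some $k$-rich $Y\subseteq X$.
\item Suppose $X$ is $(k+2)$-rich and $F(2^{n+1}+\ell)\leq\min X$. Then every $\ell$-mapping $f$ on $[X]^n$ has a $k$-rich free set.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), give the smaller sets color $0$ and apply Theorem \ref{thm:partition} to $\alpha=\omega_{k+1}$. Then $\omega_k\in\dom h$, and $Y=\ran h$ works by Lemma \ref{lem:count}.

For (2), let $t=2^{n+1}+\ell$. Color $s=\{s_0<\dots<s_n\}$ by
\[
\{i\leq n\mid s_i\in f(s\setminus\{s_i\})\},
\]
and color the smaller sets by $\emptyset$. Apply Theorem \ref{thm:partition} to $\alpha=\omega_{k+2}$, with exponent $n+1$. Define $h^*(\beta)=h(\omega^\beta)$ on the set of $\beta\leq\omega_k$ such that $\omega^\beta+j\in\dom h$ for all $j\leq\ell$. For these $j$ we have $\|\omega^\beta+j\|\leq\max\{\|\beta\|,\ell+1\}$, and $\omega^\beta+j<\omega^\gamma$ when $\beta<\gamma$. All values of $h$ exceed $t\geq\ell+1$. So $h^*$ is a chart with $\omega_k$ in its domain.

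We claim that $Y=\ran h^*$ is free. Otherwise there are $s\in[Y]^n$ and $\beta\in\dom h^*$ with $h(\omega^\beta)\in f(s)\setminus s$. Write $s=h[A]$, where $A$ consists of powers $\omega^\gamma$ with $\gamma\neq\beta$. The ordinals $\omega^\beta+j$, for $j\leq\ell$, all have the same position relative to $A$. Moreover, $\Delta(\omega^\gamma,\omega^\beta+j)=\max\{\beta,\gamma\}$ does not depend on $j$. As $\alpha$ has a single block, all the sets $A\cup\{\omega^\beta+j\}$ have the same $\alpha$-type. Their images therefore have the same color. So $f(s)$ contains the $\ell+1$ distinct numbers $h(\omega^\beta+j)$, which is impossible.
\end{proof}

\section{Strong cuts and conservation}\label{sec:cuts}
The aim of this section is the following theorem.

\begin{theorem}\label{thm:conservation}
If $d$ is fast, then $\ACA+\FS^*+\ART_d$ is $\Pi^1_1$-conservative over $\ACA$.
\end{theorem}

We obtain arithmetical comprehension by making the cut strong in the sense of Kirby and Paris \cite{kp}. The finite step for this is a familiar pigeonhole argument, which we include for our notion of largeness.

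\begin{lemma}\label{lem:gap}
Let $X$ be $(k+1)$-rich, and let $f:[0,\max X]\to\N$. There is a $k$-rich $Y\subseteq X$ such that, for all $y<y'$ in $Y$ and all $i<y-1$, either $f(i)\leq y'$ or $f(i)>\max Y$.
\end{lemma}
\begin{proof}
Let $g$ witness that $X$ is $(k+1)$-rich. We construct ordinals $\beta_s,\rho_s$ and numbers $y_s=g(\rho_s+\omega^{\beta_s})$. We maintain that $\|\rho_s\|\leq y_s$ and that all exponents of $\rho_s$ are at least $\beta_s$. In particular, $\rho_s\in\dom g$. Start with $\beta_0=\omega_k$ and $\rho_0=0$.

If $\beta_s>0$, let $\beta_{s+1}$ be the largest ordinal below $\beta_s$ of norm at most $y_s$. For $j\leq y_s$, the ordinal $\xi_j=\rho_s+\omega^{\beta_{s+1}}j$ is below $\rho_s+\omega^{\beta_s}$ and has norm at most $y_s$. So it is in $\dom g$. The $y_s$ intervals $(g(\xi_{j+1}),g(\xi_j)]$, for $j<y_s$, are pairwise disjoint. Choose one which contains no $f(i)$ with $i<y_s-1$, and put $\rho_{s+1}=\xi_j$. The chosen interval is $(y_{s+1},g(\rho_{s+1})]$, and $y_{s+1}>y_s$.

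Since $X$ is finite, we reach $\beta_r=0$. By Lemma \ref{lem:basic}(2), $Y=\{y_0,\dots,y_r\}$ is $k$-rich. The $\rho_s$ are nondecreasing, so $\max Y<g(\rho_r)\leq g(\rho_{s+1})$ for $s<r$. Hence no $f(i)$ with $i<y_s-1$ lies in $(y_{s+1},\max Y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conservation}]
Let $\theta(Z)$ be arithmetical, and suppose that $\exists Z.\theta(Z)$ is consistent with $\ACA$. We show that it is consistent with $\ACA+\FS^*+\ART_d$. Take a countable model $(M,\mathcal X)\models\ACA+\theta(Z)$, with $M$ nonstandard and $Z\in\mathcal X$.

Put $\theta$ in prenex form with a quantifier-free matrix. It has finitely many Skolem functions, which we may take in $\mathcal X$. Choose an infinite sparse $W\in\mathcal X$ such that, for $x<y$ in $W$, these functions send arguments $\leq x$ to values $\leq y$. Call an $M$-finite subset of $W$ \emph{good} if it is $k$-rich in $M$ for some nonstandard $k$. By Lemma \ref{lem:basic}(3) and overspill, there is a good set $X_0$.

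We construct, outside $M$, a sequence of good sets $X_0\supseteq X_1\supseteq\cdots$. There are countably many tasks of the following four kinds. List them so that each occurs infinitely often. At stage $s$ we attempt the $s$th task; if its condition fails, we put $X_{s+1}=X_s$.
\begin{enumerate}
\item[(a)] Remove $\min X_s$.
\item[(b)] Given an $M$-finite function $f$ on $[0,\max X_0]$, apply Lemma \ref{lem:gap} to $X_s$ and $f$.
\item[(c)] Given $n,\ell\geq1$ in $M$ and an $M$-finite $\ell$-mapping on $[X_0]^n$, pass to a free subset of $X_s$, provided that $F(2^{n+1}+\ell)\leq\min X_s$.
\item[(d)] Given a nonstandard $n$, some $t\geq n$ and an $M$-finite $c:[X_0]^n\to t$, pass to a subset on which $c$ takes at most $d(n)$ values, provided that $F(t)\leq\min X_s$.
\end{enumerate}
Tasks (a), (b) and (c) lower the degree of richness by at most $2$, by Lemmas \ref{lem:basic} and \ref{lem:gap} and Corollary \ref{cor:finite}(2). For (d), we have $n^{(k+1)n}\leq d(n)$ for all standard $k$, because $d$ is fast and $n$ is nonstandard. By overspill, there is a nonstandard $k$ for which this inequality holds and $X_s$ is $(k+1)$-rich. Then Corollary \ref{cor:finite}(1) applies. So in every case $X_{s+1}$ can be chosen good.

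Define
\[
I=\{a\in M\mid a\leq\min X_s\text{ for some }s\},\qquad
\mathcal S=\{S\cap I\mid S\text{ is $M$-finite}\}.
\]
By (a), each $X_s\cap I$ is cofinal in $I$, and $\max X_s>I$. Since $W\cap I$ is cofinal in $I$, the cut $I$ is closed under addition, multiplication, $F$ and the Skolem functions. Therefore $(I,\mathcal S)\models\theta(Z\cap I)$. As $I$ is closed under exponentiation, the finite sets coded in $I$ are the $M$-finite sets bounded in $I$.

We check that $(I,\mathcal S)\models\ACA$. Every nonempty member of $\mathcal S$ has a least element. The family $\mathcal S$ is closed under quantifier-free definitions, with tuples coded by pairing. So it suffices to show that it is closed under projection. Let $S$ be $M$-finite. For $i\leq\max X_0$, let $f(i)$ be the least $j$ with $\langle i,j\rangle\in S$, or $\max X_0+1$ if there is none. Let $Y$ be a set produced by task (b) for $f$. Given $i\in I$, choose $y<y'$ in $Y\cap I$ with $i<y-1$. Then either $f(i)\leq y'\in I$, or $f(i)>\max Y>I$. Hence
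\[
\{i\in I\mid\exists j\in I.\,\langle i,j\rangle\in S\}=\{i\in I\mid f(i)\leq\max Y\}\in\mathcal S.
\]

Now let $f\in\mathcal S$ be an $\ell$-mapping on $[I]^n$, with $n,\ell\in I$. Write its graph as $S\cap I$. For $v\in[X_0]^n$, take the least $j$ with $\langle v,j\rangle\in S$. If it exists and codes a set of size at most $\ell$, let $f^*(v)$ be this set; otherwise let $f^*(v)=\emptyset$. Then $f^*$ is an $M$-finite $\ell$-mapping which agrees with $f$ on $[X_0\cap I]^n$. Since $F(2^{n+1}+\ell)\in I$, task (c) for $f^*$ is carried out at some stage $s$. The set $X_{s+1}\cap I$ belongs to $\mathcal S$, is unbounded in $I$, and is free for $f$. So $(I,\mathcal S)\models\FS^*$.

Finally, let $c:[I]^n\to t$ be in $\mathcal S$, where we may assume $n\leq t\in I$. If $n$ is standard, $\ACA$ provides an infinite homogeneous set. If $n$ is nonstandard, extend $c$ as above and use task (d). The resulting set has at most $d(n)$ colors, and $d(n)$ has the same value in $I$ and in $M$. So $(I,\mathcal S)\models\ART_d$.
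\end{proof}

Theorem \ref{thm:conservation} and Proposition \ref{prop:reductions} give item (1) of Theorem \ref{thm:main}, since $\ACA$ is conservative over $\PA$. Item (2) is the next corollary.

\begin{corollary}
If $d$ is fast, no consistent extension of $T_d$ by $\Sigma^1_1$ sentences proves $\RT$.
\end{corollary}
\begin{proof}
By compactness, it suffices to consider $T_d+\sigma$ for a single $\Sigma^1_1$ sentence $\sigma$. Suppose it proves $\RT$, and hence $\ACA'$. Then it proves that $\neg\sigma$ is true if it is provable in $\ACA$. So $T_d$ proves
\[
\sigma\to\mathrm{Con}(\ACA+\sigma).
\]
This sentence is $\Pi^1_1$, so $\ACA$ proves it. By G\"odel's second incompleteness theorem, $\ACA+\sigma$ is inconsistent.
\end{proof}

\section{The case of few colors}\label{sec:few}
It remains to prove item (3) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:few}
If $d$ is slow, then $\ACA+\ART_d$ proves that $\varepsilon_0$ is well-founded.
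\end{theorem}

We pass through Friedman's adjacent Ramsey theorem. Call a finite sequence of functions $C_1,\dots,C_q:[\N]^p\to\N$ \emph{bad} if, for all $x_0<\dots<x_p$, there is $j$ with
\[
C_j(x_1,\dots,x_p)<C_j(x_0,\dots,x_{p-1}).
\]
The next lemma and its proof are due to Friedman and Pelupessy \cite{fp}.

\begin{lemma}\label{lem:adjacent}
Over $\ACA$, if $\varepsilon_0$ is not well-founded, then there is a bad sequence of functions for some $p,q\geq1$.
\end{lemma}
\begin{proof}
View a Cantor normal form as a list of pairs (exponent, coefficient), padded with $(0,0)$. The pairs in a list are lexicographically nonincreasing. Let $\mathrm{pos}(\gamma,\gamma')$ be the first index where the lists of $\gamma$ and $\gamma'$ differ, or $0$ if $\gamma=\gamma'$. Let $(\mathrm{ex}(\gamma,\gamma'),\mathrm{co}(\gamma,\gamma'))$ be the pair of $\gamma$ at this index. Define $G_m$, from $m$-tuples of ordinals below $\omega_m$ to $\N^{2m-1}$, by $G_1(\gamma)=\gamma$ and
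\begin{multline*}
G_{m+1}(\gamma_0,\dots,\gamma_m)=\bigl(\mathrm{pos}(\gamma_0,\gamma_1),\ \mathrm{co}(\gamma_0,\gamma_1),\\
G_m(\mathrm{ex}(\gamma_0,\gamma_1),\dots,\mathrm{ex}(\gamma_{m-1},\gamma_m))\bigr).
\end{multline*}

We claim that $\gamma_0\leq\gamma_1$ whenever $G_m(\gamma_0,\dots,\gamma_{m-1})\leq G_m(\gamma_1,\dots,\gamma_m)$ in every coordinate. This is clear for $m=1$. For larger $m$, the assumption and the induction hypothesis show that none of $\mathrm{pos}$, $\mathrm{ex}$ and $\mathrm{co}$ decreases from $(\gamma_0,\gamma_1)$ to $(\gamma_1,\gamma_2)$. But if $\gamma_0>\gamma_1$, the pair of $\gamma_0$ at index $\mathrm{pos}(\gamma_0,\gamma_1)$ lexicographically exceeds every pair of $\gamma_1$ from that index on. This proves the claim.

An infinite sequence $\beta_0>\beta_1>\cdots$ lies below some $\omega_p$ with $p\geq1$. By the claim, the coordinates of $(x_0,\dots,x_{p-1})\mapsto G_p(\beta_{x_0},\dots,\beta_{x_{p-1}})$ form a bad sequence.
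\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Work in $\ACA+\ART_d$. By Lemma \ref{lem:adjacent}, it suffices to derive a contradiction from a bad sequence $C_1,\dots,C_q:[\N]^p\to\N$. Choose $r$ with $d(pr)<r!$. Split each $pr$-element set into consecutive $p$-element sets $s_1<\dots<s_r$, and color it by
\[
\{(j,a,b)\mid C_j(s_a)<C_j(s_b)\}.
\]
Let $H$ be an infinite set on which fewer than $r!$ colors occur.

Call a number \emph{$j$-recurrent} if it equals $C_j(s)$ for sets $s\in[H]^p$ with arbitrarily large minimum. If there were $r$ distinct $j$-recurrent numbers, we could realize them in any order on sets $s_1<\dots<s_r$ from $H$. This would give $r!$ colors. So there are fewer than $r$ for each $j$, and some $R$ exceeds all recurrent numbers for all $j\leq q$.

By arithmetical recursion, choose $x_0<x_1<\cdots$ in $H$ such that, for all $i$ and $j$,
\begin{equation}\label{eq:recurrent}
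C_j(s')<C_j(s)\ \to\ C_j(s')<R
\end{equation}
whenever $s\in[\{x_0,\dots,x_i\}]^p$, $s'\in[H]^p$ and $\min s'\geq x_{i+1}$. This is possible because, at each step, only finitely many values have to be avoided, and none of them is recurrent.

Color each $(p+1)$-element set by the least $j$ which witnesses badness for it. By the finite Ramsey theorem, there is a homogeneous set $y_0<\dots<y_{2p+R-1}$ among the $x_i$, say of color $j$. Put $v_a=C_j(y_a,\dots,y_{a+p-1})$. Then
\[
v_0>v_1>\dots>v_{p+R}\geq0,
\]
so $v_p\geq R$. But the arguments of $v_p$ all lie above those of $v_0$, so \eqref{eq:recurrent} gives $v_p<R$. This is the desired contradiction.
\end{proof}

Theorems \ref{thm:conservation} and \ref{thm:few} place the threshold for conservation where $\log d(n)$ has order $n\log n$. They do not decide what happens at this order.

\begin{question}
Is there a standard $k$ such that $\ACA+\ART_d$ is conservative over $\PA$ for $d(n)=n^{kn}$?
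\end{question}

\end{document}
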